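\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb, mathtools, enumitem, microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)}, itemsep=4pt, topsep=4pt, leftmargin=*}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Dom}{\mathrm{Dom}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\renewcommand{\leq}{\leqslant}
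\renewcommand{\geq}{\geqslant}

\title[Fractional hypocoercivity from one shell of velocities]{Fractional hypocoercivity in bounded domains from one shell of velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hypocoercivity theorem of Herda, Pegon and Tristani for linear kinetic equations with heavy-tailed equilibria, in bounded domains with Maxwell boundary conditions and uniformly in the anomalous diffusion limit. The density is recovered from the particles that travel about one diameter between two collisions, by testing the equation inside the domain only. No elliptic problem is solved, no cross term is estimated, and the boundary condition enters only through the balances of the mass and of the $L^2$ norm. The same estimate also covers the torus and the whole space.
\end{abstract}

\maketitle

\tableofcontents

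\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\R^d$ be a bounded connected open set of class $\CC^2$, with outward unit normal $n$. We write $\Sigma_\pm\coloneqq\{(x,v)\in\partial\Omega\times\R^d:\ \pm\, n(x)\cdot v>0\}$, and $f_\pm$ stands for the trace on $\Sigma_\pm$ of a function $f(x,v)$. Given $s\in(0,1)$ and $\eps>0$, we study the equation
\begin{equation}\label{eq:kinetic}
\left\{
\begin{aligned}
\partial_t f&=\Lambda^\eps f\coloneqq \eps^{-2s}\left(-\eps\, v\cdot\nabla_{\!x}f+Lf\right)&&\text{in }\ \R^+\times\Omega\times\R^d\,,\\
f_-&=\RR f_+&&\text{on }\ \R^+\times\Sigma_-\,.
\end{aligned}
\right.
\end{equation}
The equilibrium of the collision operator $L$ has an infinite second moment, and the powers of $\eps$ are those that lead to fractional diffusion~\cite{MMM}. Collisions do not damp the spatial density, so any decay estimate has to use the transport as well. Without boundaries, such hypocoercive estimates were obtained in~\cite{AHHT,BDL}. Herda, Pegon and Tristani~\cite{HPT} proved one for~\eqref{eq:kinetic}, uniform in $\eps$ and explicit in the size of $\Omega$. Our purpose is to give a simpler proof of their theorem. We first recall their setting.

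\medskip
\noindent{\it The collision operator.}
The operator $L$ is either the linear Boltzmann operator $L_1$ or the L\'evy--Fokker--Planck operator $L_2$:
\begin{align*}
L_1g&\coloneqq\int_{\R^d}\zeta(x,v,v')\left[g(x,v')M(v)-g(x,v)M(v')\right]\d v'\,,\\
L_2g&\coloneqq\nu(x)\left[-(-\Delta_v)^sg+\nabla_{\!v}\cdot(vg)\right].
\end{align*}
The coefficients are measurable, $\zeta$ is symmetric in $(v,v')$, and $0<\zeta_0\leq\zeta\leq\zeta_1$, $0<\nu_0\leq\nu\leq\nu_1$. With $\la v\ra^2\coloneqq1+|v|^2$, the equilibrium $M$ is the probability density $c_{d,s}\la v\ra^{-d-2s}$ in the first case, and the stable density with Fourier transform $\exp(-|\xi|^{2s}/2s)$ in the second. In both cases $M$ is radial, $LM=0$, and
\begin{equation}\label{eq:tail}
C^{-1}\la v\ra^{-d-2s}\leq M(v)\leq C\la v\ra^{-d-2s}
\end{equation}
with $C=C(d,s)$; see~\cite{BG,AHHT} for the stable density.

\medskip
\noindent{\it The reflection operator.}
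Let $\alpha:\partial\Omega\to[0,1]$ be measurable and let $R_xv\coloneqq v-2(n(x)\cdot v)n(x)$. The Maxwell boundary operator is
\[
\RR g(x,v)\coloneqq(1-\alpha(x))\,g(x,R_xv)+\alpha(x)\,Dg(x,v)\,,
\]
where
\[
Dg(x,v)\coloneqq M(v)\,\frac{\int_{n(x)\cdot v'>0}g(x,v')\,n(x)\cdot v'\,\d v'}{\int_{n(x)\cdot v'>0}M(v')\,n(x)\cdot v'\,\d v'}\,.
\]
The denominator is finite only for $s>1/2$. As in~\cite{HPT}, we therefore assume that $s>1/2$ or that $\alpha\equiv0$. We set $D^\perp\coloneqq\id-D$. When $\alpha\equiv0$, terms such as $\alpha Dg$ and $\alpha D^\perp g$ are read as zero.

\subsection{Functional framework and notation}\label{subsec:notation}
We work in the real Hilbert spaces
\[
\HH\coloneqq L^2(\Omega\times\R^d;M^{-1}\,\d v\,\d x)\,,\qquad
\partial\HH_+\coloneqq L^2(\Sigma_+;M^{-1}\,n\cdot v\,\d v\,\d\sigma)\,,
\]
where $\sigma$ is the surface measure. For $g\in\HH$, let $\rho[g]\coloneqq\int g\,\d v$ and $g^\perp\coloneqq g-\rho[g]M$, so that $\|g\|_\HH^2=\|\rho[g]\|_{L^2(\Omega)}^2+\|g^\perp\|_\HH^2$. The functions of zero total mass form the closed subspace $\HH_0\coloneqq\{g\in\HH:\ \la g,M\ra_\HH=0\}$.

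For any $g\in\HH$, $Lg$ is the distribution $\psi\mapsto\iint g\,L^*\psi$, where
\begin{equation}\label{eq:adjoint}
L_1^*\psi=\int_{\R^d}\zeta\left[\psi(v')-\psi(v)\right]M(v')\,\d v'\,,\qquad
L_2^*\psi=-\nu\left[(-\Delta_v)^s\psi+v\cdot\nabla_{\!v}\psi\right].
\end{equation}
Both operators have a spectral gap in velocity (see~\cite{DGP} for $L_1$ and~\cite{GI} for $L_2$): for some $\lambda_0>0$,
\begin{equation}\label{eq:gap}
\la Lg,g\ra_\HH\leq-\lambda_0\|g^\perp\|_\HH^2\qquad\text{whenever }g,\,Lg\in\HH\,.
\end{equation}
Following~\cite{HPT}, we define $\Lambda^\eps$ as the closure of the operator given by~\eqref{eq:kinetic} on the dense subspace
\[
\mathcal D\coloneqq\left\{f\in\HH:\ v\cdot\nabla_{\!x}f\in\HH,\ Lf\in\HH,\ f_+\in\partial\HH_+,\ f_-=\RR f_+\right\},
\]
on which it is dissipative by Lemma~\ref{lem:energy} below. Traces and Green's formula for $v\cdot\nabla_{\!x}$ are understood as in~\cite{Bardos,Cessenat}. On the domain $\Dom(\Lambda^\eps)$ of the closure, the expression of $\Lambda^\eps$ in~\eqref{eq:kinetic} remains valid in the sense of distributions. The natural dissipation is
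\[
\EE_\eps[f]\coloneqq\frac{\lambda_0}{\eps^{2s}}\|f^\perp\|_\HH^2+\frac1{2\eps^{2s-1}}\Big\|\sqrt{\alpha(2-\alpha)}\,D^\perp f_+\Big\|_{\partial\HH_+}^2\,.
\]

For a bounded open set $\omega$, we put $\d_\omega\coloneqq\operatorname{diam}\omega$ and $\widehat\omega\coloneqq\d_\omega^{-1}\omega$, and $\la u\ra_\omega$ is the mean of $u$ over $\omega$. Constants implicit in $\lesssim$ and $\simeq$ depend only on $d$, $s$, $\lambda_0$, on $\zeta_1$ or $\nu_1$, on the number $\eps_0$ below, and on the normalized domain under consideration.

\subsection{Main results}
The following statement is~\cite[Theorem~1.2]{HPT}, with explicit constants in front of the last two terms.

\begin{theo}\label{theo:main}
Let $\eps_0>0$. There is a constant $C_0$, depending only on $\eps_0$, $\widehat\Omega$, $s$, $d$, $\lambda_0$ and on $\zeta_1$ or $\nu_1$, with the following property. For every $\eps\in(0,\eps_0\d_\Omega)$, the space $\HH$ carries a scalar product $\la\!\la\cdot,\cdot\ra\!\ra_\eps$ whose norm satisfies $\|f\|_\HH^2\leq\Nt f\Nt_\eps^2\leq C_0\|f\|_\HH^2$ on $\HH$, and such that
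\[
\la\!\la\Lambda^\eps f,f\ra\!\ra_\eps\leq-\frac{1}{2C_0\,\d_\Omega^{2s}}\Nt f\Nt_\eps^2-\frac{\lambda_0}{\eps^{2s}}\|f^\perp\|_\HH^2-\frac1{2\eps^{2s-1}}\Big\|\sqrt{\alpha(2-\alpha)}\,D^\perp f_+\Big\|_{\partial\HH_+}^2
\]
for all $f\in\Dom(\Lambda^\eps)\cap\HH_0$.
\end{theo}

Since mass is conserved, differentiating $e^{\kappa t}\Nt f(t)\Nt_\eps^2$ gives the decay of solutions.

\begin{cor}
Let $\eps\in(0,\eps_0\d_\Omega)$ and $\kappa\coloneqq C_0^{-1}\d_\Omega^{-2s}$. If $f\in\CC^1(\R^+;\HH)$ takes its values in $\Dom(\Lambda^\eps)$ and solves $\partial_tf=\Lambda^\eps f$ with $f(0)\in\HH_0$, then
\[
e^{\kappa t}\|f(t)\|_\HH^2+2\int_0^te^{\kappa t'}\EE_\eps[f(t')]\,\d t'\leq C_0\|f(0)\|_\HH^2\,,\qquad\forall\,t\geq0\,.
\]
\end{cor}

The argument also yields the whole-space estimate~\cite[Theorem~1.5]{HPT}. There, $\Lambda^\eps$ is defined as above, without the conditions on the traces.

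\begin{theo}\label{theo:whole}
Let $\Omega=\R^d$ and $\eps_0>0$. For every $\eps\in(0,\eps_0)$, the space $\HH$ carries a scalar product with $\Nt\cdot\Nt_\eps\simeq\|\cdot\|_\HH$ such that, for all nonzero $f\in\Dom(\Lambda^\eps)\cap L^1(\R^d\times\R^d)$,
\[
-\la\!\la\Lambda^\eps f,f\ra\!\ra_\eps\gtrsim\frac{\Nt f\Nt_\eps^{2+4s/d}}{\|\rho[f]\|_{L^1}^{4s/d}+\Nt f\Nt_\eps^{4s/d}}+\frac1{\eps^{2s}}\|f^\perp\|_\HH^2\,.
\]
\end{theo}

Let us describe the idea. Set $\eta\coloneqq\eps/\d_\Omega$ and use the collision time scale $\tau\coloneqq t/\eps^{2s}$. A particle of speed $|v|\simeq1/\eta$ covers a distance of order $\d_\Omega$ per unit time. On this shell of velocities, the transport has no small parameter and no moment can diverge. Testing the equation there expresses $\nabla_{\tau,x}\,\rho[f]$ in terms of $f^\perp$. The only loss is the mass $\eta^{2s}$ that $M$ gives to the shell. This is the decay rate in $\tau$, and it corresponds to the rate $\d_\Omega^{-2s}$ in $t$.

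The proof in~\cite{HPT} follows~\cite{DMS,BCMT,BDL} and adds to the norm a small cross term, built there on the Neumann resolvent $(\id-\eps^2\la v\ra^2\Delta_x)^{-1}$. A lighter cross term is proposed in~\cite[Appendix~B]{HPT}. It still relies on a Neumann problem, and it does not cover the whole space. Compared with these two arguments, the simplifications are the following:
\begin{enumerate}
\item there is no elliptic problem, hence no $H^2$ regularity and no trace inequality;
\item all test functions are supported away from $\partial\Omega$, so no boundary term appears after Lemma~\ref{lem:energy};
\item the collision operator acts only on dilates of $d+1$ fixed bump functions, and each of $L_1$, $L_2$ takes one line;
\item there is no cross term to differentiate and no small constant to tune, because the theorem comes from the exact identity~\eqref{eq:identity}.
\end{enumerate}
In exchange, our scalar product is a time integral along a semigroup. It is thus less explicit than the one in~\cite{HPT}, although all constants remain constructive.

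The general tools are not new. Bounding the space-time gradient of the density in $H^{-1}$ and then applying the Ne\v cas inequality is the method of Albritton, Armstrong, Mourrat and Novack~\cite{AAMN}; see~\cite{CLW,BSWW} for later developments. Dietert, H\'erau, Hutridurga and Mouhot~\cite{DHHM} used it in dual form, with $d+1$ test functions in velocity and with Maxwell boundary conditions. In method, \cite{AAMN} and~\cite{DHHM} are the works closest to this one. The role of velocities of order $1/\eps$ is familiar from~\cite{MMM}, and it also motivates the weights of~\cite{BDL,HPT}. Norms obtained by integrating along the flow go back to Lyapunov and Datko~\cite{Datko}; see~\cite{GMM} for their use in kinetic theory. Our contribution is to localize the space-time argument to one shell and to one collision time, which makes it uniform in the anomalous scaling.

\subsection{Plan of the paper}
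Section~\ref{sec:prelim} contains three short lemmas. Theorem~\ref{theo:main} is proved in Sections~\ref{subsec:density}--\ref{subsec:proof}. Sections~\ref{subsec:torus} and~\ref{subsec:whole}, which are not needed for it, treat the torus and the whole space. Appendix~\ref{app:necas} states and proves the classical Ne\v cas inequality. We take for granted only \eqref{eq:tail}, \eqref{eq:gap} and Green's formula, which are also inputs of~\cite{HPT}, and the Lumer--Phillips theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coercivity estimate}
We start with the usual balances of mass and norm; compare~\cite[Lemma~3.1]{BCMT} and~\cite[Lemma~2.4]{HPT}.

\begin{lem}\label{lem:energy}
For $f\in\Dom(\Lambda^\eps)$, we have $\la\Lambda^\eps f,f\ra_\HH\leq-\EE_\eps[f]$ and $\Lambda^\eps f\in\HH_0$.
\end{lem}

\begin{proof}
Let $f\in\mathcal D$. As $M$ is radial, the boundary condition reads $f_-(x,R_xv)=(f_+-\alpha D^\perp f_+)(x,v)$ on $\Sigma_+$. For $s>1/2$ and fixed $x$, the operator $D$ is the orthogonal projection onto $\R M$ for the weight $M^{-1}\,n\cdot v$. Green's formula and Pythagoras' theorem give
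\[
2\la v\cdot\nabla_{\!x}f,f\ra_\HH=\|f_+\|_{\partial\HH_+}^2-\|f_+-\alpha D^\perp f_+\|_{\partial\HH_+}^2=\Big\|\sqrt{\alpha(2-\alpha)}\,D^\perp f_+\Big\|_{\partial\HH_+}^2\,,
\]
and the inequality follows from~\eqref{eq:gap}. Green's formula also gives
\[
\int_{\Omega\times\{|v|<r\}}v\cdot\nabla_{\!x}f\,\d v\,\d x=\int_{\Sigma_+\cap\{|v|<r\}}\alpha D^\perp f_+\,n\cdot v\,\d v\,\d\sigma\,.
\]
The right-hand side vanishes if $\alpha\equiv0$. Otherwise $M\in\partial\HH_+$, and it tends to $\la\alpha D^\perp f_+,M\ra_{\partial\HH_+}=0$ as $r\to\infty$. Moreover $\la Lf,M\ra_\HH=0$, by~\eqref{eq:gap} applied to $f+cM$ for all $c\in\R$. Hence $\Lambda^\eps f\in\HH_0$.

The inequality shows that $f\mapsto\sqrt{\alpha(2-\alpha)}\,D^\perp f_+$ is continuous for the graph norm. This gives a meaning to the boundary term on $\Dom(\Lambda^\eps)$, and both conclusions pass to the closure.
\end{proof}

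\subsection{An auxiliary semigroup}
Theorem~\ref{theo:main} does not assume that $\Lambda^\eps$ generates a semigroup. To avoid proving this, we use Phillips' extension of a dissipative operator~\cite{Phillips}. A reader who takes generation for granted may skip the next lemma and set $h=0$ throughout.

\begin{lem}\label{lem:semigroup}
Let $A$ be a closed operator on a Hilbert space $X$ with $\la Ag,g\ra\leq0$ on $\Dom(A)$. Then $A$ has an extension $\widetilde A$ which generates a strongly continuous contraction semigroup $(S_\tau)_{\tau\geq0}$ with the following property. For $f\in\Dom(\widetilde A)$, we can write $S_\tau f=g(\tau)+h(\tau)$, where $g,h\in\CC(\R^+;X)$, $g(\tau)\in\Dom(A)$, and
\begin{equation}\label{eq:flow}
\frac{\d}{\d\tau}(g+h)=Ag-h\,,\qquad\frac12\frac{\d}{\d\tau}\|S_\tau f\|^2=\la Ag,g\ra-\|h\|^2\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\la g-Ag,g\ra\geq\|g\|^2$, the range of $\id-A$ is closed, and its orthogonal complement $N$ meets $\Dom(A)$ only at $0$. For $g\in\Dom(A)$ and $h\in N$, set $\widetilde A(g+h)\coloneqq Ag-h$. Then
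\[
\la\widetilde A(g+h),g+h\ra=\la Ag,g\ra-\|h\|^2\,,\qquad(\id-\widetilde A)(g+h)=(g-Ag)+2h\,.
\]
Thus $\widetilde A$ is dissipative and $\id-\widetilde A$ is onto. On a Hilbert space, such an operator is densely defined and generates a contraction semigroup (Lumer--Phillips, see~\cite[Chapter~1, Theorems~4.3 and~4.6]{Pazy}). This gives~\eqref{eq:flow}. Finally, $2h(\tau)$ is the projection of $S_\tau(f-\widetilde Af)$ onto $N$, so $h$ and $g$ are continuous.
\end{proof}

\subsection{Test functions on a shell of velocities}
Fix a radial function $\chi\in\CC_c^\infty(\{1<|z|<2\})$ on $\R^d$, nonnegative and not identically zero. For $\eta\in(0,\eps_0]$, let $V_\eta\coloneqq\{v\in\R^d:\ 1<\eta|v|<2\}$ and
\[
(w_0,\dots,w_d)\coloneqq(1,\eta v)\,,\qquad\psi_i(v)\coloneqq w_i\,\chi(\eta v)\,,\qquad\theta_\eta\coloneqq\mathbf 1_{V_\eta}+\eta^{2s}\,.
\]

\begin{lem}\label{lem:shell}
For $0\leq i,j\leq d$, there are numbers $m_i\gtrsim\eta^{2s}$ such that
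\[
\int_{\R^d}w_j\psi_iM\,\d v=m_i\delta_{ij}\,,\qquad\int_{\R^d}\theta_\eta M\,\d v\lesssim\eta^{2s}\,,\qquad|w_j\psi_i|+|L^*\psi_i|\lesssim\theta_\eta\,.
\]
\end{lem}

\begin{proof}
The first integral vanishes by parity if $i\neq j$. On $V_\eta$ we have $1\leq\eta\la v\ra\leq\eps_0+2$, so $M\simeq\eta^{d+2s}$ there by~\eqref{eq:tail}. The change of variable $z=\eta v$ then gives $m_i\simeq\int_{V_\eta}M\,\d v\simeq\eta^{2s}$, which proves the first two claims. Next, $\psi_i(v)=\Psi_i(\eta v)$, where $\Psi_i\in\CC_c^\infty(\{1<|z|<2\})$ does not depend on $\eta$. Hence $|w_j\psi_i|\lesssim\mathbf 1_{V_\eta}$ and, by~\eqref{eq:adjoint},
\begin{align*}
|L_1^*\psi_i|&\leq\zeta_1\Big(\int_{\R^d}|\psi_i|M\,\d v'+|\psi_i|\Big)\lesssim\theta_\eta\,,\\
|L_2^*\psi_i|&\leq\nu_1\Big(\eta^{2s}\|(-\Delta)^s\Psi_i\|_{L^\infty}+|\eta v\cdot(\nabla\Psi_i)(\eta v)|\Big)\lesssim\theta_\eta\,.\qedhere
\end{align*}
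\end{proof}

\section{Fractional hypocoercivity}

\subsection{Control of the density}\label{subsec:density}
The next estimate is the core of the proof, and it involves no boundary condition. For Theorem~\ref{theo:main}, we only need it with $\omega=\Omega$ and with $\theta_\eta$ replaced by its upper bound $1+\eps_0^{2s}$.

\begin{prop}\label{prop:density}
Let $\omega\subset\Omega$ be a bounded connected Lipschitz open set with $\eta\coloneqq\eps/\d_\omega\leq\eps_0$. Let $I$ be an open interval of length one and $Q\coloneqq I\times\omega$. If $g,h\in L^2(I;\HH)$ satisfy
\begin{equation}\label{eq:gh}
\partial_\tau(g+h)+\eps\,v\cdot\nabla_{\!x}g=Lg-h
\end{equation}
in the sense of distributions on $Q\times\R^d$, then $\rho\coloneqq\rho[g]$ satisfies
\begin{equation}\label{eq:density}
\eta^{2s}\,\big\|\rho-\la\rho\ra_Q\big\|_{L^2(Q)}^2\lesssim\int_{Q\times\R^d}\theta_\eta\left(|g^\perp|^2+|h|^2\right)M^{-1}\,\d v\,\d x\,\d\tau\,.
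\end{equation}
\end{prop}

\begin{proof}
The dilation $x\mapsto x/\d_\omega$ turns $\eps$ into $\eta$, preserves the bounds on $\zeta$ and $\nu$, and multiplies both sides of~\eqref{eq:density} by the same factor. We may thus assume that $Q=(0,1)\times\widehat\omega$ and $\eps=\eta$. With $(\partial_0,\dots,\partial_d)\coloneqq(\partial_\tau,\nabla_{\!x})$, equation~\eqref{eq:gh} becomes $\sum_jw_j\partial_jg=Lg-h-\partial_0h$. We insert $g=\rho M+g^\perp$, use $LM=0$, and test against $\psi_i(v)$. For $0\leq i\leq d$, this gives
\[
m_i\,\partial_i\rho=-\sum_{j=0}^d\partial_j\int_{\R^d}w_j\psi_i\,g^\perp\,\d v+\int_{\R^d}g^\perp L^*\psi_i\,\d v-(1+\partial_0)\int_{\R^d}\psi_i\,h\,\d v
\]
in the sense of distributions on $Q$. By Lemma~\ref{lem:shell} and the Cauchy--Schwarz inequality, each of these velocity integrals is bounded in absolute value by a constant times
\[
\int_{\R^d}\theta_\eta\left(|g^\perp|+|h|\right)\d v\lesssim\eta^s\Big(\int_{\R^d}\theta_\eta\left(|g^\perp|^2+|h|^2\right)M^{-1}\,\d v\Big)^{1/2}.
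\]
Denote by $E^2$ the right-hand side of~\eqref{eq:density}. Each $\partial_j$ is bounded from $L^2(Q)$ to $H^{-1}(Q)$ and $m_i\gtrsim\eta^{2s}$, so $\eta^{2s}\|\nabla_{\tau,x}\,\rho\|_{H^{-1}(Q)}\lesssim\eta^sE$. We conclude with the Ne\v cas inequality $\|\rho-\la\rho\ra_Q\|_{L^2(Q)}\lesssim\|\nabla_{\tau,x}\,\rho\|_{H^{-1}(Q)}$ on the fixed cylinder $Q$ (Proposition~\ref{prop:necas}).
\end{proof}

\subsection{Definition of the new norm}\label{subsec:norm}
Let $\eta\coloneqq\eps/\d_\Omega<\eps_0$. By Lemma~\ref{lem:energy}, the restriction $A$ of $\eps^{2s}\Lambda^\eps$ to $\Dom(\Lambda^\eps)\cap\HH_0$ is a closed dissipative operator on $X=\HH_0$. Let $(S_\tau)$ be the semigroup of Lemma~\ref{lem:semigroup}, and let $P$ be the orthogonal projection of $\HH$ onto $\HH_0$. We define
\begin{equation}\label{def:scalar}
\la\!\la f_1,f_2\ra\!\ra_\eps\coloneqq\la f_1,f_2\ra_\HH+\eta^{2s}\int_0^\infty\la S_\tau Pf_1,S_\tau Pf_2\ra_\HH\,\d\tau\,.
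\end{equation}

\begin{lem}\label{lem:norm}
Formula~\eqref{def:scalar} defines a scalar product on $\HH$, and $\|f\|_\HH^2\leq\Nt f\Nt_\eps^2\leq C_0\|f\|_\HH^2$ with $C_0\lesssim1$.
\end{lem}

\begin{proof}
It suffices to prove that $\eta^{2s}\int_0^\infty\|S_\tau f\|_\HH^2\,\d\tau\lesssim\|f\|_\HH^2$ for $f\in\HH_0$. By density and Fatou's lemma, we may take $f\in\Dom(\widetilde A)$ and write $S_\tau f=g+h$ as in Lemma~\ref{lem:semigroup}. The first identity in~\eqref{eq:flow} gives~\eqref{eq:gh}. The second one, with Lemma~\ref{lem:energy}, gives
\begin{equation}\label{eq:total}
\int_0^\infty\left(\lambda_0\|g^\perp\|_\HH^2+\|h\|_\HH^2\right)\d\tau\leq\frac12\|f\|_\HH^2\,.
\end{equation}
Since $g(\tau)\in\HH_0$, the density $\rho[g]$ has zero mean at all times. We apply Proposition~\ref{prop:density} on $(p,p+1)\times\Omega$ and sum over the integers $p\geq0$. This yields
\begin{align*}
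\eta^{2s}\int_0^\infty\|S_\tau f\|_\HH^2\,\d\tau
&\leq2\eta^{2s}\int_0^\infty\left(\|\rho[g]\|_{L^2(\Omega)}^2+\|g^\perp\|_\HH^2+\|h\|_\HH^2\right)\d\tau\\
&\lesssim\int_0^\infty\left(\|g^\perp\|_\HH^2+\|h\|_\HH^2\right)\d\tau\lesssim\|f\|_\HH^2\,.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{theo:main}}{the main theorem}}\label{subsec:proof}
Let $f\in\Dom(\Lambda^\eps)\cap\HH_0$. By the semigroup property,
\[
\Nt S_\tau f\Nt_\eps^2=\|S_\tau f\|_\HH^2+\eta^{2s}\int_\tau^\infty\|S_{\tau'}f\|_\HH^2\,\d\tau'\,.
\]
The derivative of $S_\tau f$ at $\tau=0$ is $Af=\eps^{2s}\Lambda^\eps f$. Differentiating at $\tau=0$ and dividing by $2\eps^{2s}$, we obtain
\begin{equation}\label{eq:identity}
\la\!\la\Lambda^\eps f,f\ra\!\ra_\eps=\la\Lambda^\eps f,f\ra_\HH-\frac1{2\,\d_\Omega^{2s}}\|f\|_\HH^2\,.
\end{equation}
The first term on the right is at most $-\EE_\eps[f]$ by Lemma~\ref{lem:energy}, and $\|f\|_\HH^2\geq C_0^{-1}\Nt f\Nt_\eps^2$ by Lemma~\ref{lem:norm}. The theorem is proved.\qed

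\subsection{The case of the torus}\label{subsec:torus}
On the torus $\T^d_\ell$ of side $\ell$, Lemma~\ref{lem:energy} holds without boundary term for every $s\in(0,1)$. Taking $\omega=(0,\ell)^d$ in Proposition~\ref{prop:density}, the same proof gives Theorem~\ref{theo:main} with $\sqrt d\,\ell$ in place of $\d_\Omega$.

\subsection{The case of the whole space}\label{subsec:whole}
When $\Omega=\R^d$, we apply Proposition~\ref{prop:density} on cubes of all dyadic sizes. Different sizes use disjoint shells, so the estimates can be added.

\begin{proof}[Proof of Theorem~\ref{theo:whole}]
Here $\la\Lambda^\eps f,f\ra_\HH\leq-\lambda_0\eps^{-2s}\|f^\perp\|_\HH^2$, and we use Lemma~\ref{lem:semigroup} with $X=\HH$ and $A=\eps^{2s}\Lambda^\eps$. Let $\Pi_k$ be the operator that replaces a function of $x$ by its mean on each cube of the grid $2^k\mathbb Z^d$. We introduce the bounded quadratic form $G$ and the norm given by
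\[
G[f]\coloneqq\sum_{k\geq0}2^{-2sk}\big\|(\id-\Pi_k)\rho[f]\big\|_{L^2}^2\,,\qquad
\Nt f\Nt_\eps^2\coloneqq\|f\|_\HH^2+\eps^{2s}\int_0^\infty G[S_\tau f]\,\d\tau\,.
\]
Let $f\in\Dom(\widetilde A)$ and $S_\tau f=g+h$. A cube $\omega$ of side $2^k$ corresponds to $\eta_k\coloneqq2^{-k}\eps/\sqrt d$. The shells $V_{\eta_k}$ are disjoint, so $\sum_{k\geq0}\theta_{\eta_k}\lesssim1$. The left-hand side of~\eqref{eq:density} can only decrease if $\la\rho\ra_Q$ is replaced, at each time, by the mean of $\rho$ over $\omega$. Summing over the cubes, over $k$ and over unit time intervals, we get
\[
\eps^{2s}\int_0^\infty G[g]\,\d\tau\lesssim\int_0^\infty\left(\|g^\perp\|_\HH^2+\|h\|_\HH^2\right)\d\tau\,.
\]
Since $G[g+h]\lesssim G[g]+\|h\|_\HH^2$, estimate~\eqref{eq:total} and density give $\Nt\cdot\Nt_\eps\simeq\|\cdot\|_\HH$. Differentiating as in Section~\ref{subsec:proof}, we find for $f\in\Dom(\Lambda^\eps)$
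\[
Z\coloneqq-\la\!\la\Lambda^\eps f,f\ra\!\ra_\eps\geq\frac{\lambda_0}{\eps^{2s}}\|f^\perp\|_\HH^2+\frac12G[f]\,.
\]
We finish with the usual argument for Nash inequalities. If $f\neq0$ and $\rho\coloneqq\rho[f]\in L^1$, then for every $k\geq0$,
\[
\|f\|_\HH^2=\|f^\perp\|_\HH^2+\|(\id-\Pi_k)\rho\|_{L^2}^2+\|\Pi_k\rho\|_{L^2}^2\leq C\,2^{2sk}Z+2^{-dk}\|\rho\|_{L^1}^2
\]
with $C\lesssim1$. Choose the least $k\geq0$ for which the last term is at most $\frac12\|f\|_\HH^2$. Then $Z\gtrsim2^{-2sk}\|f\|_\HH^2$ and $2^{2sk}\lesssim1+(\|\rho\|_{L^1}/\|f\|_\HH)^{4s/d}$. The two lower bounds on $Z$ and the equivalence of the norms prove the theorem.
\end{proof}

\appendix

\section{The Ne\texorpdfstring{\v c}{c}as inequality}\label{app:necas}
The following inequality is classical~\cite{Necas}. We include a proof so that the paper can be checked on its own. It uses an integral formula of Sobolev--Bogovski\u{\i} type~\cite{Bogovskii}, estimated by Fourier transform in the spirit of~\cite{Duran}.

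\begin{prop}\label{prop:necas}
Let $U\subset\R^m$ be a bounded connected Lipschitz open set, or a product of two such sets. For all $u\in L^2(U)$,
\[
\|u-\la u\ra_U\|_{L^2(U)}\leq C(U)\,\|\nabla u\|_{H^{-1}(U)}\,,
\]
where $\|\nabla u\|_{H^{-1}(U)}\coloneqq\sup\big\{\int_Uu\operatorname{div}W:\ W\in\CC_c^\infty(U;\R^m),\ \|W\|_{H^1}\leq1\big\}$.
\end{prop}

\begin{proof}
Write $K\coloneqq\|\nabla u\|_{H^{-1}(U)}$. Constants depend only on $U$. There are $r>0$, finitely many open sets $U_k$ with union $U$, and vectors $e_k$ such that
\begin{equation}\label{eq:cone}
z+ty\in U\qquad\text{for all }z\in U_k\,,\ t\in[0,1]\,,\ y\in B(e_k,r)\,.
\end{equation}
This is the cone property of Lipschitz domains, and it passes to products. The sets $U_k+e_k$ lie at distance at least $r$ from $\partial U$. Since $U$ is connected, they are contained in a connected finite union $O$ of open balls with $\overline O\subset U$. Choose a smooth function $\phi$ of integral one, with compact support in $\{|y|<\min(r,\operatorname{dist}(O,\partial U))\}$, and set $\tilde u(z)\coloneqq\int u(z+y)\phi(y)\,\d y$ for $z\in O$. By the definition of $K$, we have $|\nabla\tilde u|\leq CK$ on $O$. Hence $|\tilde u-c|\leq CK$ on $O$ for some $c\in\R$.

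Given $\varphi\in\CC_c^\infty(U_k)$, define
\[
W(z)\coloneqq\int_0^1\!\!\int_{\R^m}\varphi(z-ty)\,y\,\phi(y-e_k)\,\d y\,\d t\,.
\]
By~\eqref{eq:cone}, $W\in\CC_c^\infty(U;\R^m)$. As $y\cdot\nabla\varphi(z-ty)=-\partial_t[\varphi(z-ty)]$, we have
\[
\operatorname{div}W(z)=\varphi(z)-\int_{\R^m}\varphi(z-y)\,\phi(y-e_k)\,\d y\,.
\]
Moreover $\widehat W(\xi)=\widehat\varphi(\xi)\int_0^1\Phi(t\xi)\,\d t$, where $\Phi$ is the Fourier transform of $y\,\phi(y-e_k)$. Since $\Phi$ is a Schwartz function, the last integral is bounded by $C\int_0^1(1+t|\xi|)^{-2}\,\d t=C(1+|\xi|)^{-1}$. Thus $\|W\|_{H^1}\leq C\|\varphi\|_{L^2}$, and
\[
\int_{U_k}\big(u(z)-\tilde u(z+e_k)\big)\varphi(z)\,\d z=\int_Uu\operatorname{div}W\,\d z\leq CK\|\varphi\|_{L^2}\,.
\]
Therefore $\|u-\tilde u(\cdot+e_k)\|_{L^2(U_k)}\leq CK$ for each $k$, and so $\|u-c\|_{L^2(U)}\leq CK$. The mean of $u$ minimizes the left-hand side over $c$, which ends the proof.
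\end{proof}

\medskip
\noindent\textbf{Declaration of AI use.}
This paper was written by the AI assistant Claude (Anthropic).

\end{document}
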